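\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}

\begin{document}

\begin{center}
{\LARGE\bf The Profile of Binary Search Trees up to the Edges}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The profile of a random binary search tree, divided by its mean, is known to follow a martingale limit on compact subsets of the central range. We determine how far this extends. The approximation holds almost surely up to distance $g(\log n)$ from the ends of the range if and only if $\int^\infty g(t)^{-3}dt<\infty$. After a shift of the parameter, it holds in probability up to any diverging distance from the typical height and saturation level.
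\end{abstract}

\noindent{\bf A.M.S. Classification.} {\tt 60J80, 60C05, 60F15, 60G44, 68W40.}

\section{Introduction}

Let $U_k(n)$ be the number of leaves at level $k$ in the random binary search tree (BST) with $n$ keys. To first order, the leaves occupy the levels between $c'\log n$ and $c\log n$, where $c'=0.373\ldots$ and $c=4.311\ldots$ Chauvin, Klein, Marckert and Rouault \cite{CKMR} proved that almost surely
\begin{equation}\label{basic}
U_k(n)\sim \E U_k(n)\ \M_\infty\Big(\frac{k}{2\log n}\Big),
\end{equation}
uniformly for $k/\log n$ in a compact subset of $(c',c)$. Here $\M_\infty$ is the limit of Jabbour's martingale. Kabluchko, Marynych and Sulzbach \cite{KMS} refined this into a full asymptotic expansion, on the same compact sets. These results leave out a positive proportion of the levels at each edge, where $\M_\infty$ degenerates.

Our purpose is to find the exact range of validity of \eqref{basic}. The answer depends on the mode of convergence.

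\noindent$\bullet$ Let $g$ be positive and nondecreasing. Then \eqref{basic} holds almost surely, uniformly for
\[c'\log n+g(\log n)\le k\le c\log n-g(\log n),\]
if and only if $\int^\infty g(t)^{-3}dt<\infty$ (Theorem \ref{main}). For example, the distance $(\log n)^{1/3}(\log\log n)^p$ is sufficient exactly when $p>1/3$.

\noindent$\bullet$ In probability, \eqref{basic} holds uniformly over all levels whose distance to the typical height and saturation level tends to infinity, however slowly, once $k/(2\log n)$ is corrected by an explicit term of order $\log\log n/\log n$ (Theorem \ref{mainp}). This range is also optimal.

As in \cite{CKMR}, the BST is embedded in a Yule tree and the profile is written as a contour integral of the additive martingale. From this martingale we subtract its mirror image with respect to the critical parameter. The subtraction hardly changes the integral, but it cancels the leading fluctuations. What remains is controlled by a single second moment estimate.

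Section 2 recalls the models and the results we use. Section 3 studies the martingales near a critical parameter. Section 4 discusses earlier work, states the main theorems and proves the convergence statements. Section 5 constructs the exceptional branches which destroy \eqref{basic} when the integral diverges.

\section{The models}

\subsection{Binary search trees}

The BST process $(\mathcal T_n)_{n\ge0}$ starts from a single leaf. At each step a uniformly chosen leaf becomes an internal node and receives two children. We write $|u|$ for the depth of a node $u$, and $U_k(n)$ for the number of leaves of $\mathcal T_n$ of depth $k$. The constants $c'<c$ are the roots of $v\log(v/2)=v-1$. We put
\[z_c^-=c'/2,\qquad z_c^+=c/2,\qquad J=(z_c^-,z_c^+).\]
Hwang's estimate of the Stirling numbers \cite{Hw} gives, uniformly for $k/\log n$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{hwang}
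\E U_k(n)\sim\frac{(2\log n)^k}{k!\,n\,\Gamma(k/\log n)}.
\end{equation}

\subsection{Yule tree process and embedding}

In the Yule tree process, with filtration $(\F_t)$, each leaf splits in two at rate $1$, independently of the others. Let $N_t$ be the number of leaves at time $t$ and $\rho_t(k)$ the number of those at depth $k$. Then
\[\bar\rho_t(k):=\E\rho_t(k)=e^{-t}(2t)^k/k!\,.\]
We realize $\mathcal T_n$ as the Yule tree at time $\tau_n=\inf\{t:N_t=n+1\}$. Thus $\rho_t(k)=U_k(N_t-1)$. Almost surely $e^{-t}N_t\to\xi\in(0,\infty)$, so that $\tau_n-\log n\to-\log\xi$. Throughout, a sum $\sum_u$ runs over the leaves present at the time under consideration.

\subsection{Martingales and connection}

The additive martingale of the Yule tree and Jabbour's martingale \cite{Jab} are
\[M(t,z)=e^{t(1-2z)}\sum_k\rho_t(k)z^k,\qquad
\M_n(z)=\Big(\prod_{j=0}^{n-1}\frac{j+1}{j+2z}\Big)\sum_kU_k(n)z^k .\]
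We use the following results from \cite[Sections 2--4]{CKMR}.
\begin{itemize}
\item[(K1)] Almost surely, both martingales converge locally uniformly on a complex neighbourhood of $J$, and on $J$
\[M(\infty,z)=\frac{\xi^{2z-1}}{\Gamma(2z)}\M_\infty(z)=ze^{(1-2z)\tau_1}\big(M_0(z)+M_1(z)\big),\]
where $M_0,M_1$ are independent copies of $M(\infty,\cdot)$. For each fixed $z>0$, the limits are a.s.\ positive if $z\in J$ and a.s.\ zero otherwise.
\item[(K2)] At $z=z_c^\pm$ the derivatives in $z$ converge a.s.\ to finite limits, positive at $z_c^-$ and negative at $z_c^+$, and $M'(\infty,z)=\xi^{2z-1}\M'_\infty(z)/\Gamma(2z)$. Moreover $\M'_\infty(z)$ has the law of $z(U^{2z-1}\M'_{(0)}+(1-U)^{2z-1}\M'_{(1)})$, where the three variables are independent, $U$ is uniform on $[0,1]$, and the $\M'_{(i)}$ are copies of $\M'_\infty(z)$.
\item[(K3)] Almost surely, $U_k(n)/\E U_k(n)-\M_\infty(k/(2\log n))\to0$ uniformly for $k/\log n$ in compact subsets of $(c',c)$.
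\end{itemize}

\subsection{The Yule tree seen from an edge}

The two edges are treated together. Fix a sign $\epsilon=\pm1$, let $z_c$ be the corresponding value $z_c^\pm$, and put $v=2z_c$ and $\theta=|\log z_c|$. Then $\epsilon\theta v=v-1$. The \emph{position} of a leaf $u$ at time $t$ is
\[X_u(t)=\epsilon(vt-|u|),\qquad\text{so that}\qquad e^{-\theta X_u(t)}=z_c^{|u|}e^{t(1-v)}.\]
A leaf splitting at position $y$ leaves two children at $y-\epsilon$, of total weight $2e^{-\theta(y-\epsilon)}=ve^{-\theta y}$. For $\zeta\in\mathbb C$ set $\psi(\zeta)=v(e^{-\epsilon\zeta}-1+\epsilon\zeta)$ and
\[W_t(\zeta):=M(t,z_ce^{-\epsilon\zeta})=e^{-t\psi(\zeta)}\sum_ue^{-(\theta-\zeta)X_u(t)}.\]
By (K1) and (K2), almost surely
\[W_t(0)\to0,\qquad W_t'(0)\to D:=z_c|M'(\infty,z_c)|\in(0,\infty).\]

Let $S_t=\epsilon(vt-\Pi_t)$, where $\Pi$ is a Poisson process of rate $v$. This process is centred, and $\E e^{\zeta S_t}=e^{t\psi(\zeta)}$. The many-to-one formula (see \cite[Section 5]{CKMR}) states that for $F\ge0$
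\begin{equation}\label{mto}
\E\sum_ue^{-\theta X_u(t)}F(\text{ancestral path of $u$ on }[0,t])=\E F(S_r,\ r\le t).
\end{equation}
Given a time $t$ and a level $k$, we always write $x=\epsilon(vt-k)$ for the position of that level. In particular
\begin{equation}\label{poisson}
e^{-\theta x}\bar\rho_t(k)=e^{-vt}(vt)^k/k!\,.
\end{equation}

The letters $R,T,\ell$ range over $\{1,2,4,8,\ldots\}$. We denote by $C$ deterministic constants and by $\Xi$ a.s.\ finite random variables; both may change from line to line. The constants $c_1,c_2,\ldots$ are positive and deterministic.

\section{Convergence of martingales}

\subsection{Barriers}

Near criticality, second moments are dominated by rare leaves with low positions. We remove them with a curved barrier, a device going back to Bramson \cite{Br}; see also \cite{AS,Hu}. Call $\phi:[0,\infty)\to\mathbb R$ a \emph{barrier} if
\begin{equation}\label{barrier}
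\theta|\phi(r)-\phi(r')|\le2\log(1+|r-r'|)\ \text{ for all }r,r',\qquad
L(\phi):=\int_0^\infty\frac{e^{\theta\phi(r)}\,dr}{(1+r)^{3/2}}<\infty .
\end{equation}
For $A,K\ge1$ let
\[\sigma=\inf\{r:\ X_u(r)<\max(-A,\phi(r)-K)\text{ for some leaf }u\}.\]

\begin{lem}\label{lembar}
The following bounds hold, with constants independent of $\phi$ and $K$.
\begin{itemize}
\item[a)] For $\mu>0$ and $r\ge0$,
$\ \E\big[\sum_ue^{-\theta X_u(r)-\mu(X_u(r)-\phi(r)+K)};\,\sigma>r\big]\le C_{A,\mu}(1+r)^{-3/2}$.
\item[b)] $\PP(\sigma<\infty)\le e^{-\theta A}+C_AL(\phi)e^{-\theta K}$.
\end{itemize}
\end{lem}

\begin{proof}
We use the classical ballot bounds (see \cite[Section 2]{AS}), valid for $S$ and $-S$: for $y\ge0$ and integer times,
\[\PP\big(\min_{i\le j}S_i\ge-y\big)\le\frac{C(1+y)}{(1+j)^{1/2}},\qquad
\PP\big(\min_{i\le j}S_i\ge-y,\ S_j\le0\big)\le\frac{C(1+y)^3}{(1+j)^{3/2}}.\]
Put $y_j=y+\frac2\theta\log(1+j)$. Decomposing at the time $j$ of the minimum gives
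\begin{equation}\label{ballot}
\PP(S_i\ge-y_i\text{ for all }i\le n)\le\sum_{j=0}^n\frac{C(1+y_j)^3}{(1+j)^{3/2}(1+n-j)^{1/2}}\le\frac{C(1+y)^3}{(1+n)^{1/2}},
\end{equation}
and likewise for $-S$.

a) Let $w\ge0$ be an integer. Suppose that $S\ge\max(-A,\phi-K)$ on $[0,r]$ and that $S_r-\phi(r)+K\in[w,w+1)$. Then $S\ge-A$ on $[0,r/3]$. By \eqref{barrier}, $S_{r-r'}-S_r\ge-w-1-\frac2\theta\log(1+r')$ for $r'\le r/3$. Finally, the increment over $[r/3,2r/3]$ lies in a unit interval determined by the other two pieces. The three pieces are independent. By the ballot bounds, \eqref{ballot} and the local bound for the Poisson law, the event has probability at most $C_A(1+w)^3(1+r)^{-3/2}$. Multiply by $e^{-\mu w}$, sum over $w$ and use \eqref{mto}.

b) By the maximal inequality for the positive martingale $W_t(0)$, the probability that some position is ever $\le-A$ is at most $e^{-\theta A}$. Outside this event, $\sigma\in(j,j+1]$ forces some position to be $\le\phi(j)-K+C$ during $(j,j+1]$. By the maximal inequality for $W_t(-1)$, the probability of this given $\F_j$ is at most
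\[Ce^{\theta(\phi(j)-K)}\sum_ue^{-\theta X_u(j)-(X_u(j)-\phi(j)+K)}.\]
Integrate over $\{\sigma>j\}$, apply a) and sum over $j\ge0$. If $\sigma=0$, then $\phi(0)\ge K$ and the bound is trivial, since $e^{\theta\phi(0)}\le CL(\phi)$.
\end{proof}

Write $\|Y\|=\E[\,|Y|^2;\,\sigma=\infty]^{1/2}$. By b), $\PP(\sigma=\infty)$ is close to $1$ when first $A$ and then $K$ are large. Hence, if $\sum_j\|Y_j\|^2<\infty$ for all $A$ and $K$, then $Y_j\to0$ a.s. Constants in bounds on $\|\cdot\|$ may depend on $A$ and $K$. The next lemma is the second moment estimate announced in the introduction.

\begin{lem}\label{noise}
Let $\lambda\in\mathbb C$, $b\in\mathbb R$ and $|f(y)|\le C_0e^{\theta|y|/20}$. Suppose that
\[Z_t=e^{-t\lambda}\sum_ue^{-\theta X_u(t)}f(X_u(t)-b)\]
is a martingale, with $f$ continuous. Put $\lambda_-=\max(0,-\Re\lambda)$ and
\[m(r)=(1+r)^{-3/2}\exp\big(-\theta\phi(r)+\theta|\phi(r)-b|/10\big).\]
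Then for $0\le s\le t_0\le t_1$, with $C$ depending only on $A,K,C_0$,
\[\Big\|\sup_{t_0\le t\le t_1}e^{-t\lambda_-}|Z_t-Z_s|\Big\|^2\le C\int_s^{t_1}e^{-2\lambda_-(t_0-r)_+}\,m(r)\,dr .\]
\end{lem}

\begin{proof}
The martingale $Z$ is purely discontinuous, since the filtration is that of a jump process. A leaf at position $y$ at time $r$ produces, at rate $1$, the jump $e^{-r\lambda-\theta y}(vf(y-b-\epsilon)-f(y-b))$. Before $\sigma$ we have $w:=y-\phi(r)+K\ge0$, and the squared modulus of the jump is at most
\[Ce^{-2r\Re\lambda}\,e^{-\theta\phi(r)+\theta|\phi(r)-b|/10}\,e^{-\theta y-9\theta w/10}.\]
Computing the expected quadratic variation with Lemma \ref{lembar} a), we get
\[\E|Z_{t\wedge\sigma}-Z_{s\wedge\sigma}|^2\le C\int_s^te^{-2r\Re\lambda}m(r)\,dr. \tag{$*$}\]
If $\lambda_-=0$, Doob's inequality concludes. Otherwise cut $[t_0,t_1]$ at the points $t_0+j/\lambda_-$, $j\ge0$. By Doob's inequality, the $j$th piece contributes at most
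\[Ce^{-2j}\int_s^{t_1\wedge(t_0+(j+1)/\lambda_-)}e^{2\lambda_-(r-t_0)}m(r)\,dr .\]
For given $r$, the sum of $e^{-2j}$ over $j\ge0$ with $j+1\ge\lambda_-(r-t_0)$ is at most $Ce^{-2\lambda_-(r-t_0)_+}$. Summing over $j$ gives the result.
\end{proof}

Our default barrier is $\phi_0(r)=\frac9{20\theta}\log(1+r)$. With $b=0$ it gives $m(r)\le(1+r)^{-19/10}$.

\subsection{Reflected martingales}

Since $\psi(\zeta)=\frac v2\zeta^2(1+O(\zeta))$, there is a function $h(\omega)=\omega+O(\omega^2)$, analytic near $0$ and real on the real axis, such that
\[\psi(h(\omega))=v\omega^2/2 .\]
Fix $0<\kappa\le\theta/250$ such that $h$ is analytic, with $|h'-1|\le1/100$, on a neighbourhood of $\{|\omega|\le5\kappa\}$. For $b\ge0$ define the \emph{reflected martingale}
\[Z^b_t(\omega)=\frac{e^{-bh(\omega)}W_t(h(\omega))-e^{-bh(-\omega)}W_t(h(-\omega))}{2\omega}.\]
It is analytic and even in $\omega$, and $Z_t^0(0)=W_t'(0)$. It has the form required in Lemma \ref{noise}, with
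\[\lambda=v\omega^2/2,\qquad f(y)=\frac{e^{h(\omega)y}-e^{h(-\omega)y}}{2\omega},\]
and with $C_0$ independent of $\omega$. So does $W_t(h(\omega))$, with $b=0$ and $f(y)=e^{h(\omega)y}$.

\begin{prop}\label{reg}
Let $F_t(\omega)$ be either $Z_t^0(\omega)$ or $W_t(h(\omega))$. Almost surely, $F_R$ converges uniformly on $[-4\kappa,4\kappa]$ as $R\to\infty$, and the limit $F_\infty$ satisfies
\begin{equation}\label{reg1}
|F_R(\omega)-F_\infty(\alpha)|\le\Xi R^{-2/5}e^{4vR|\omega-\alpha|^2}
\end{equation}
for all $R$, all $|\omega|\le4\kappa$ and all $\alpha\in[-4\kappa,4\kappa]$. Moreover, for all $R$, $|\omega|\le4\kappa$ and $0\le b\le R^{1/20}$,
\begin{equation}\label{reg2}
|Z_R^b(\omega)-D|\le\Xi R^{-1/3}e^{5vR|\omega|^2}.
\end{equation}
\end{prop}

\begin{proof}
Following Biggins \cite{Bi}, we obtain uniformity from analyticity. Put $\Delta_R=F_{2R}-F_R$ and $\omega=a+i\eta$. Inequality $(*)$ with $\phi_0$ gives $\|\Delta_R(\omega)\|^2\le CR^{-9/10}e^{-vRa^2+2vR\eta^2}$. Therefore
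\[V_R:=R\iint_{|\omega|\le5\kappa}|\Delta_R(\omega)|^2e^{-3vR\eta^2}\,da\,d\eta\]
satisfies $\E[V_R;\sigma=\infty]\le CR^{-9/10}$, and so $V_R\le\Xi R^{-4/5}$. Cauchy's estimates in area form, on discs of radius $R^{-1/2}$, yield
\[|\Delta_R(\omega)|+R^{-1/2}|\Delta_R'(\omega)|\le\Xi R^{-2/5}e^{3vR\eta^2},\qquad|\omega|\le4\kappa .\]
(The finitely many $R<\kappa^{-2}$ are absorbed in $\Xi$.) Summing over dyadic scales gives the uniform convergence on the real segment, with $|F_R-F_\infty|\le\Xi R^{-2/5}$ there. It also gives $|F_R'(\omega)|\le\Xi R^{1/10}e^{3vR\eta^2}$. Integrating $F_R'$ from $\alpha$ to $\omega$ proves \eqref{reg1}.

For \eqref{reg2}, write
\[Z_R^b(\omega)-D=e^{-bh(\omega)}(Z_R^0(\omega)-D)+(e^{-bh(\omega)}-1)D+\frac{e^{-bh(\omega)}-e^{-bh(-\omega)}}{2\omega}W_R(h(-\omega)).\]
Apply \eqref{reg1} at $\alpha=0$, where the two limits are $D$ and $0$. The right side is bounded by
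$\Xi e^{2b|\omega|}\big((1+b)R^{-2/5}e^{4vR|\omega|^2}+b|\omega|\big)$,
which implies \eqref{reg2} since $b\le R^{1/20}$.
\end{proof}

The boundary behaviour in the next statement was found by Madaule \cite{Ma}, in probability, for branching random walks. Chen and Pain \cite{CP} proved it almost surely for branching Brownian motion, also by means of complex parameters. We need its version for the Yule tree.

\begin{cor}\label{bdry}
Almost surely, $\M_\infty(z)/\big((z-z_c^-)(z_c^+-z)\big)$ extends to a continuous positive function on $[z_c^-,z_c^+]$. As $z\to z_c$ in $J$,
\begin{equation}\label{slope}
M(\infty,z)\sim2D\,|z-z_c|/z_c,\qquad \M_\infty(z)\sim2\M_\infty'(z_c)(z-z_c).
\end{equation}
\end{cor}

\begin{proof}
Let $\alpha\in(0,4\kappa]$. Then $z_ce^{-\epsilon h(\alpha)}\in J$ and $z_ce^{-\epsilon h(-\alpha)}\notin J$. By (K1),
\begin{equation}\label{ident}
2\alpha Z^0_\infty(\alpha)=M(\infty,z_ce^{-\epsilon h(\alpha)})
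\end{equation}
a.s.\ for all rational $\alpha$, hence for all $\alpha$ by continuity. Since $Z^0_\infty$ is continuous and $Z^0_\infty(0)=D$, we get \eqref{slope}. It remains to exclude zeros in $J$. In (K1), the analytic function $M_0$ has at most countably many zeros in $J$, and the independent function $M_1$ is a.s.\ positive at each of them.
\end{proof}

\section{Convergence of profiles}

\subsection{Profiles and level sets}

Formula \eqref{basic} was first obtained for $k/\log n\in[1.2,2.8]$ in \cite{CDJ}, then on compact subsets of $(c',c)$ in \cite{CKMR}. The later limit theorems \cite{FHN,DJN} and the expansions of \cite{KMS} also concern the interior of this interval. At the edges, attention has gone to the extreme levels themselves \cite{Re,Dr,Ro,Co}. The saturation level and the height are tight around $k_n^-$ and $k_n^+$ respectively, where
\[k_n^\pm=2z_c^\pm\log n-\frac{3}{2\log z_c^\pm}\log\log n .\]

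The closest results are for branching Brownian motion. Extending work of Cortines, Hartung and Louidor \cite{CHL}, Flath \cite{Fl} obtained the asymptotics in probability of the number of particles within distance $x_t$ of the front, for a given function $x_t\to\infty$ with $x_t=o(t)$. He showed that almost sure convergence fails for $x_t\le t^{1/3}$, and conjectured that it holds for $x_t\ge\sqrt t\,(\log t)^{p}$ with $p>1$. The conjecture is taken up again, as an open question, in \cite{BCF}.

Theorem \ref{main} settles the corresponding question for the BST. The threshold lies well below $\sqrt t$, and failure extends beyond $t^{1/3}$. Theorem \ref{mainp} is a counterpart of Flath's result in probability, for single levels and simultaneously over all of them. Branching Brownian motion itself is not treated here.

\subsection{Main results}

For a nondecreasing function $g:(0,\infty)\to(0,\infty)$, let $I_n(g)$ be the set of integers in $[c'\log n+g(\log n),\ c\log n-g(\log n)]$. A maximum over the empty set is $0$.

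\begin{theo}\label{main}
\begin{itemize}
\item[a)] If $\int_1^\infty g(t)^{-3}dt<\infty$, then almost surely
\[\lim_n\ \max_{k\in I_n(g)}\left|\frac{U_k(n)}{\E U_k(n)\,\M_\infty\big(\frac k{2\log n}\big)}-1\right|=0 .\]
\item[b)] If $\int_1^\infty g(t)^{-3}dt=\infty$, then almost surely
\[\limsup_n\ \max_{k\in I_n(g)}\frac{U_k(n)}{\E U_k(n)\,\M_\infty\big(\frac k{2\log n}\big)}=\infty .\]
This remains true if $k$ is restricted to either side of $2\log n$.
\end{itemize}
\end{theo}

\begin{theo}\label{mainp}
Let
\[z_{n,k}=z_c^-+(z_c^+-z_c^-)\,\frac{k-k_n^-}{k_n^+-k_n^-}.\]
For every positive sequence $w_n\to\infty$,
\[\max_{k_n^-+w_n\le k\le k_n^+-w_n}\left|\frac{U_k(n)}{\E U_k(n)\,\M_\infty(z_{n,k})}-1\right|\longrightarrow0\quad\text{in probability.}\]
\end{theo}

\begin{rem}
Let $j=\pm(k_n^\pm-k)$. By \eqref{hwang}, \eqref{poisson} and \eqref{slope}, for $0<j\le\sqrt{\log n}$ the denominator in Theorem \ref{mainp} is a.s.\ equivalent to
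\[\frac{|\M'_\infty(z_c)|}{\Gamma(v)\sqrt{2\pi v}}\ j\,\exp\Big(\theta j-\frac{j^2}{2v\log n}\Big).\]
The law of $\M'_\infty(z_c)$ has no atom, by the splitting formula in (K2). So if $j$ tends to a finite positive limit along a subsequence, the integers $U_k(n)$ cannot be equivalent in probability to this expression. The condition $w_n\to\infty$ is therefore necessary.
\end{rem}

Both theorems follow from two lemmas on the Yule tree, proved in Sections \ref{secconv} and \ref{secexc}. Each holds at both edges. Recall that $x=\epsilon(vt-k)$.

\begin{lem}\label{conv}
\begin{itemize}
\item[1)] There is $\delta>0$ such that a.s., as $t\to\infty$,
\[\rho_t(k)\sim\bar\rho_t(k)\,M(\infty,k/2t)\quad\text{uniformly for }\sqrt t\le x\le\delta t .\]
\item[2)] If $\int_1^\infty g^{-3}<\infty$, then a.s., as $t\to\infty$,
\[\rho_t(k)\sim\bar\rho_t(k)\,\frac{2Dx}{vt}\quad\text{uniformly for }g(t)\le x\le\sqrt t .\]
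\item[3)] Let $H>0$, $w_n\to\infty$ and $b_n=\frac3{2\theta}\log(1+\log n)$. The supremum of
\[\Big|\frac{vt}{2(x-b_n)}\,\frac{\rho_t(k)}{\bar\rho_t(k)}-D\Big|\]
over $|t-\log n|\le H$ and $b_n+w_n\le x\le\sqrt t$ tends to $0$ in probability.
\end{itemize}
\end{lem}

\begin{lem}\label{exc}
Suppose that $\int_1^\infty g^{-3}=\infty$. Almost surely, for every $H>0$ there are arbitrarily large times $t$, and levels $k$, such that
\[\max(2g(2t),t^{1/4})\le x\le\sqrt t\qquad\text{and}\qquad e^{-\theta x}\rho_t(k)\ge Hx\,t^{-3/2}.\]
\end{lem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainp}]
Let $n=N_t-1$, so that $U_k(n)=\rho_t(k)$ and $t-\log n\to-\log\xi$. By \eqref{hwang}, $\bar\rho_t(k)\sim\xi^{1-k/\log n}\,\Gamma(k/\log n)\,\E U_k(n)$. Hence (K1) gives, a.s.,
\begin{equation}\label{transfer}
\bar\rho_t(k)M(\infty,z)\sim\E U_k(n)\,\M_\infty(z)\quad\text{whenever }z\in J\text{ and }z-\frac k{2\log n}\to0 .
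\end{equation}
By Corollary \ref{bdry},
\begin{equation}\label{slow}
\M_\infty(z')\sim\M_\infty(z)\quad\text{whenever }|z'-z|=o(\operatorname{dist}(z,\partial J)).
\end{equation}
The three numbers $k/2t$, $k/(2\log n)$ and $z_{n,k}$ differ by $O(t^{-1}\log t)$. Consider first the levels with $x\ge\sqrt t$ for both edges. For them, the ratios in both theorems tend to $1$ uniformly, a.s. This follows from \eqref{transfer}, \eqref{slow} and Lemma \ref{conv} 1) when $x\le\delta t$ for one edge, and from (K3), Corollary \ref{bdry} and \eqref{slow} otherwise. It remains to treat $x\le\sqrt t$ at a given edge.

In Theorem \ref{main} a), $k\in I_n(g)$ implies $x\ge g(\log n)-O(1)\ge g(t/2)/2$ for large $t$. Apply Lemma \ref{conv} 2) to the function $g(\cdot/2)/2$. By \eqref{slope},
\begin{equation}\label{edge}
M\Big(\infty,\frac k{2\log n}\Big)\sim\frac{2Dx}{vt}\qquad(x\to\infty,\ x\le\sqrt t),
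\end{equation}
and \eqref{transfer} concludes.

In Theorem \ref{main} b), take $t$ and $k$ from Lemma \ref{exc}. Then $\epsilon(v\log n-k)=x+O(1)\ge g(\log n)$, and the other edge is further away, so $k\in I_n(g)$. By \eqref{poisson}, \eqref{transfer} and \eqref{edge}, the denominator is at most $\Xi e^{\theta x}xt^{-3/2}$. The ratio is thus at least $H/\Xi$, with $H$ arbitrary.

In Theorem \ref{mainp}, take $t=\tau_n$. The event $|t-\log n|\le H$ has probability close to $1$ for large $H$, uniformly in $n$. On it, $x-b_n=\pm(k_n^\pm-k)+O(1)\ge w_n/2$ for large $n$. Consequently $|z_{n,k}-z_c|\sim(x-b_n)/2t$, and $M(\infty,z_{n,k})\sim2D(x-b_n)/(vt)$ by \eqref{slope}. Lemma \ref{conv} 3) and \eqref{transfer} conclude.
\end{proof}

\subsection{Proof of Lemma \ref{conv}}\label{secconv}

Throughout, $T$ is large, $t\in[t_0,t_1]\subset[T,4T]$, and
\[s=T/64,\qquad 0\le b\le\tfrac2\theta\log T,\qquad d=x-b\ge1 .\]
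The interval and the number $b$ will be chosen in each part. With $\lambda=v\omega^2/2$, put
\[Y(\omega)=\sup_{t_0\le t\le t_1}e^{-t\lambda_-}|Z_t^b(\omega)-Z_s^b(\omega)| .\]

\subsubsection{An inversion formula}

Since $X_u(t)-x$ is an integer, for any real $\beta$
\[e^{-\theta x}\rho_t(k)=\frac1{2\pi i}\int_{\beta-i\pi}^{\beta+i\pi}e^{t\psi(\zeta)-x\zeta}\,W_t(\zeta)\,d\zeta .\]
The integrand is entire. Let $\omega_\pm=\kappa(1\pm2i)$ and $\beta=\Re h(\omega_\pm)$. We integrate vertically from $\beta-i\pi$ to $h(\omega_-)$, then along the image under $h$ of $[\omega_-,\omega_+]$, then vertically to $\beta+i\pi$. Call $\mathcal V$ the union of the two vertical parts. In the middle part we substitute
$e^{-bh(\omega)}W_t(h(\omega))=2\omega Z_t^b(\omega)+e^{-bh(-\omega)}W_t(h(-\omega))$. This gives
\begin{equation}\label{inv}
e^{-\theta x}\rho_t(k)=\I(Z_t^b)+\mathcal R,
\end{equation}
where
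\[\I(F)=\frac1{\pi i}\int_{\omega_-}^{\omega_+}e^{\Phi(\omega)}h'(\omega)\,\omega F(\omega)\,d\omega,\qquad\Phi(\omega)=\frac{vt\omega^2}2-d\,h(\omega),\]
and
\[2\pi i\,\mathcal R=\int_{\mathcal V}e^{t\psi(\zeta)-x\zeta}W_t(\zeta)\,d\zeta+\int_{\omega_-}^{\omega_+}e^{-d\,h(\omega)}h'(\omega)\sum_ue^{-\theta X_u(t)+h(-\omega)(X_u(t)-b)}\,d\omega .\]
On $[\omega_-,\omega_+]$, both $\Re h(\omega)$ and $-\Re h(-\omega)$ lie in $[\kappa/2,2\kappa]$. Hence
\begin{equation}\label{rem}
|\mathcal R|\le Ce^{-\kappa d/2}\big(P_t+Q_t(\kappa/2)+Q_t(2\kappa)\big),
\end{equation}
with
\[P_t=\int_{\mathcal V}|e^{t\psi(\zeta)-b\zeta}W_t(\zeta)|\,|d\zeta|,\qquad Q_t(\mu)=\sum_ue^{-\theta X_u(t)-\mu(X_u(t)-b)} .\]
The function $\Re\psi(\beta+i\eta)$ decreases in $|\eta|\le\pi$, so $\Re\psi\le-3v\kappa^2/2$ on $\mathcal V$. Apply Lemma \ref{noise} to $W_t(\zeta)$ on the whole time axis, with $\phi_0$ and zero shift. It bounds $\|\sup_{t\ge0}|e^{t\psi(\zeta)}W_t(\zeta)|\,\|$ uniformly on $\mathcal V$. Thus $P_t\le\Xi$ for all $t$ and $b\ge0$. Also $\sup_tW_t(0)<\infty$, so the positions are bounded below, and $Q_t(\mu)\le\Xi e^{2\kappa b}\le\Xi T$ for both values of $\mu$. Therefore
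\begin{equation}\label{remas}
|\mathcal R|\le\Xi\,Te^{-\kappa d/2}.
\end{equation}

We now evaluate $\I(1)$. Choose $\delta>0$ so small that, for $d\le2\delta T$, we have $|\Phi''-vt|\le vt/10$ on $\{|\omega|\le4\kappa\}$ and $\Phi'(\kappa/4)>0$. Then $\Phi'$ has a unique zero $\alpha$ in $(0,\kappa/4)$, and $\alpha=d\,h'(\alpha)/(vt)$. For $0\le a\le\kappa/2$, let $\mathcal C(a)$ be the broken line with vertices $\omega_-,a,\omega_+$. On it, with $y=|\omega-a|$, we have $\Re[(\omega-a)^2]\le-3y^2/5$ and $\Re(\omega-a)\ge y/\sqrt{17}$. So
\begin{equation}\label{descent}
\Re\Phi(\omega)\le\Phi(a)+|\Phi'(a)|\,y-vty^2/4,\qquad\Re h(\omega)\ge h(a)+y/5 .
\end{equation}
An integration by parts gives
\[\pi i\,vt\,\I(1)=\big[e^\Phi h'\big]_{\omega_-}^{\omega_+}+\int_{\mathcal C(\alpha)}e^{\Phi}\,(d\cdot h'^2-h'').\]
By \eqref{descent}, the boundary terms are exponentially smaller than $e^{\Phi(\alpha)}$. Laplace's method applies uniformly to the integral, since $\Phi'''=O(T)$. We obtain
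\begin{equation}\label{laplace}
\I(1)=\frac{2\alpha\,h'(\alpha)\,e^{\Phi(\alpha)}}{\sqrt{2\pi\Phi''(\alpha)}}\big(1+O(d^{-1}+T^{-1/2})\big).
\end{equation}

\subsubsection{Positions above $\sqrt t$}

We prove 1). Take $[t_0,t_1]=[T,2T]$, $b=0$, the barrier $\phi_0$, and $\sqrt T\le d=x\le2\delta T$. The equation $\Phi'(\alpha)=0$ reads $t\psi'(h(\alpha))=x$, that is, $z_ce^{-\epsilon h(\alpha)}=k/2t$. It follows that
\[\Phi(\alpha)=k-vt+k\log(vt/k),\qquad\Phi''(\alpha)=k\,h'(\alpha)^2 .\]
By \eqref{laplace}, \eqref{poisson}, Stirling's formula and \eqref{ident},
\[Z^0_\infty(\alpha)\,\I(1)\sim e^{-\theta x}\bar\rho_t(k)\,M(\infty,k/2t).\]
As $Z^0_\infty$ is positive and continuous on $[0,\kappa]$, this quantity is of exact order $\Lambda:=\alpha T^{-1/2}e^{\Phi(\alpha)}$. By \eqref{inv}, it suffices to show that $\mathcal R$, $\I(Z_s^0-Z_\infty^0(\alpha))$ and $\I(Z_t^0-Z_s^0)$ are uniformly $o(\Lambda)$. Note that $\alpha\ge T^{-1/2}/C$.

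For $\mathcal R$, use \eqref{remas} and $\Lambda\ge e^{-\kappa x/3}/(CT)$. For the second term, integrate along $\mathcal C(\alpha)$. By \eqref{reg1} and \eqref{descent},
\[|\I(Z_s^0-Z^0_\infty(\alpha))|\le\Xi T^{-2/5}e^{\Phi(\alpha)}\int_0^\infty(\alpha+y)e^{-vTy^2/4+vTy^2/16}dy\le\Xi T^{-2/5}\Lambda .\]

For the third term, integrate along $\mathcal C(a)$, where $a\in T^{-1/2}\mathbb Z$ and $\alpha\le a<\alpha+T^{-1/2}$. Then $|\Phi'(a)|\le C\sqrt T$ and $-xh(a)\le\Phi(a)\le\Phi(\alpha)+C$. The two bounds in \eqref{descent} give
\[|e^{\Phi(\omega)}|\,e^{t\lambda_-}=\max\big(|e^{\Phi(\omega)}|,|e^{-xh(\omega)}|\big)\le Ce^{\Phi(\alpha)-\sqrt Ty/5}.\]
Since $|\omega|\le C\alpha(1+\sqrt Ty)$, we get $|\I(Z_t^0-Z_s^0)|\le C\Lambda B_T(a)$, where
\[B_T(a)=\int_{\mathcal C(a)}\sqrt T\,(1+\sqrt Ty)\,e^{-\sqrt Ty/5}\,Y(\omega)\,|d\omega| .\]
Lemma \ref{noise} and Minkowski's inequality give $\|B_T(a)\|^2\le CT^{-9/10}$. There are $O(\sqrt T)$ values of $a$, so $\|\max_aB_T(a)\|^2\le CT^{-2/5}$. This is summable over dyadic $T$. Hence $\max_aB_T(a)\to0$ a.s., which proves 1).

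\subsubsection{Positions below $\sqrt t$}

Now let $2/\kappa\le d\le2\sqrt T$, and let $\ell$ be the power of $2$ with $\ell\le d<2\ell$. Here $\alpha=O(T^{-1/2})$ and $\Phi(\alpha)=-d^2/(2vt)+O(T^{-1/2})$. By \eqref{laplace}, \eqref{poisson} and Stirling's formula,
\begin{equation}\label{nearmain}
\I(1)=\frac{2d}{vt}\,e^{-\theta x}\bar\rho_t(k)\big(1+O(d^{-1}+T^{-1/2}\log T)\big),\qquad e^{-\theta x}\bar\rho_t(k)\asymp T^{-1/2}.
\end{equation}

Let $\gamma_\ell$ be the broken line with vertices $\omega_-,-i/\ell,i/\ell,\omega_+$. On it $\Re(\omega^2)\le-3|\omega|^2/5$. We claim that for every \emph{even} analytic $F$,
\begin{equation}\label{even}
|\I(F)|\le C\ell\int_{\gamma_\ell}|\omega|^2e^{-\ell|\omega|/3}\,|e^{vt\omega^2/2}F(\omega)|\,|d\omega| .
\end{equation}
Indeed, $\omega e^{vt\omega^2/2}F(\omega)$ is odd. On the middle segment we may therefore replace $e^{-d\,h}h'$ by $e^{-d\,h}h'-1$, which is $O(\ell|\omega|)$. On the outer segments, $\ell|\omega|\ge1$ and $\Re\omega\ge(|\Im\omega|-1/\ell)/2$, whence $d\,\Re h(\omega)\ge\ell|\omega|/3-1$. This proves \eqref{even}.

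Split $Z_t^b=D+(Z_s^b-D)+(Z_t^b-Z_s^b)$ in \eqref{inv}. By \eqref{reg2} and \eqref{even},
\[|\I(Z_s^b-D)|\le\Xi T^{-1/3}\ell\int_{\gamma_\ell}|\omega|^2e^{-(3/10-5/64)vT|\omega|^2}|d\omega|\le\Xi T^{-1/3}\,\ell\,T^{-3/2}.\]
Applying \eqref{even} to $Z_t^b-Z_s^b$ as well, and using \eqref{nearmain}, we reach
\begin{equation}\label{key}
\Big|\frac{vt}{2d}\,\frac{\rho_t(k)}{\bar\rho_t(k)}-D\Big|\le\Xi\,(d^{-1}+T^{-1/3})+C\mathcal E_\ell+CT^{3/2}|\mathcal R|,
\end{equation}
where
\[\mathcal E_\ell=T^{3/2}\int_{\gamma_\ell}|\omega|^2e^{-\ell|\omega|/3}\,Y(\omega)\,|d\omega| .\]
Parts 2) and 3) come from two choices of barrier.

\medskip\noindent\emph{Proof of 2).} By monotonicity of $g$, $\sum_RRg(R)^{-3}<\infty$. In particular $g(T)\ge T^{1/3}$ for large $T$. Put
\[q(r)=\sum_R\frac{R}{g(R)^3}\min\Big(\frac R{1+r},\frac{1+r}R\Big)^{1/4},\qquad e^{\theta\phi(r)}=(1+r)^{1/2}q(r).\]
We have $|\log q(r)-\log q(r')|\le\frac14\log(1+|r-r'|)$ and $\int_0^\infty q(r)(1+r)^{-1}dr<\infty$, so $\phi$ is a barrier. Moreover
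\[\sum_Tq(T)<\infty,\qquad Tg(T)^{-3}\le2q(T).\]
Take $[t_0,t_1]=[T,2T]$ and $b=\phi(T)$, which lies in $[0,\frac2\theta\log T]$ for large $T$. On $[s,2T]$ we have $|\phi-b|\le C$, so Lemma \ref{noise} gives $\|Y(\omega)\|^2\le C/(Tq(T))$. Hence $\|\mathcal E_\ell\|\le CT\ell^{-3}q(T)^{-1/2}$, and
\[\Big\|\sum_{\ell\ge g(T)/4}\mathcal E_\ell\Big\|^2\le\frac{CT^2}{g(T)^6q(T)}\le Cq(T).\]
This is summable over $T$, so the sum inside the norm tends to $0$ a.s. If $g(t)\le x\le\sqrt t$, then $x\ge T^{1/3}$, $d\sim x$ and $\ell\ge g(T)/4$. By \eqref{remas}, the right side of \eqref{key} tends to $0$ uniformly, which proves 2).

\medskip\noindent\emph{Proof of 3).} Write $t_*=\log n$. Take $[t_0,t_1]=[t_*-H,t_*+H]$, choose $T$ with $T\le t_0<2T$, and put
\[e^{\theta\phi(r)}=(1+r)^{9/20}\Big(\frac{1+t_*}{1+|t_*-r|}\Big)^{21/20},\qquad b=\phi(t_*)=b_n .\]
This is a barrier, and
\[L(\phi)\le\int_0^\infty\Big(\frac1{1+r}+\frac1{1+|t_*-r|}\Big)^{21/20}dr\le C .\]
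By Lemma \ref{lembar} b), we can choose $A$ and $K$ so that $\PP(\sigma<\infty)$ is as small as we wish, uniformly in $n$. It suffices to work on $\{\sigma=\infty\}$. Constants may now depend on $H$.

On $[s,t_1]$ we have $\theta(b-\phi(r))=\frac{21}{20}\log(1+|t_*-r|)+O(1)$, so that $m(r)\le CT^{-3}(1+|t_*-r|)^{3/2}$. On $\gamma_\ell$ we have $\lambda_-\ge3v|\omega|^2/10$. Lemma \ref{noise} gives $\|Y(\omega)\|^2\le CT^{-3}|\omega|^{-5}$, and so $\|\mathcal E_\ell\|\le C\ell^{-1/2}$. Thus
\[\Big\|\sum_{\ell\ge w_n/2}\mathcal E_\ell\Big\|\le Cw_n^{-1/2}\to0 .\]

By \eqref{key} and \eqref{rem}, it remains to check that $T^{3/2}\sup_{[t_0,t_1]}P_t$ and $T^{3/2}\sup_{[t_0,t_1]}Q_t(\mu)$ are tight on $\{\sigma=\infty\}$. By \eqref{barrier}, $m(r)\le CT^{-3}(1+|t_*-r|)^5$ on all of $[0,t_1]$. Apply Lemma \ref{noise} from time $0$ to $e^{-b\zeta}W_t(\zeta)$, $\zeta\in\mathcal V$. Since $\Re\psi(\zeta)\le-3v\kappa^2/2$, the initial value contributes an exponentially small term, and $\|\sup P_t\|\le CT^{-3/2}$. Finally, $e^{-(t-t_0)\psi(-\mu)}Q_t(\mu)$ is a positive martingale for $t\ge t_0$, and $\E[Q_{t_0}(\mu);\sigma>t_0]\le CT^{-3/2}$ by Lemma \ref{lembar} a). The maximal inequality concludes. \qed

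\section{Exceptional branches}\label{secexc}

We prove Lemma \ref{exc}. A leaf which reaches an unusually low position has, a time of order $G^2$ later, unusually many descendants at position $G$. This is the mechanism behind Flath's counterexample \cite{Fl}. How often low positions occur is described by Hu's integral test \cite{Hu}. Since we assume only that $g$ is monotone, we use the following direct estimate instead.

\begin{lem}\label{hit}
For large $T$ and $0<y\le\sqrt T$, the probability that $y+X_u(r)\le0$ for some $r\le T$ and some leaf $u$ is at least $c_1e^{-\theta y}$.
\end{lem}

\begin{proof}
Shift all positions by $y$, and freeze each leaf as soon as its position is $\le0$. The sum $\widetilde W_r$ of the weights $e^{-\theta\cdot\text{position}}$ over all leaves, frozen or not, is a martingale. Each unfrozen leaf makes it jump at rate $1$ by $v-1$ times its weight. Let $V$ be the frozen part of $\widetilde W_T$, and let $\nu=\inf\{r:y+S_r\le0\}$. By \eqref{mto}, the unfrozen part has mean $e^{-\theta y}\PP(\nu>T)$. So, by the central limit theorem,
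\[\E V=e^{-\theta y}\PP(\nu\le T)\ge e^{-\theta y}\PP(S_T\le-\sqrt T)\ge e^{-\theta y}/C .\]
Using \eqref{mto} again,
\[\E V^2\le\E\widetilde W_T^2=e^{-2\theta y}+(v-1)^2e^{-\theta y}\,\E\int_0^{T\wedge\nu}e^{-\theta(y+S_r)}dr .\]
Since $y+S_{T\wedge\nu}\ge-1$, Dynkin's formula bounds the last expectation by $e^\theta/\psi(-\theta)$. Hence $\E V^2\le Ce^{-\theta y}$, and $\PP(V>0)\ge(\E V)^2/\E V^2$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exc}]
Lemma \ref{conv} 2), applied to the function $\sqrt t/2$, and \eqref{poisson} show that a.s., for large $t$,
\begin{equation}\label{lower}
e^{-\theta x}\rho_t(k)\ge c_2D/t\qquad\text{whenever }\sqrt t/2\le x\le\sqrt t .
\end{equation}
Since $D>0$, there is $c_3$ with the following property. For all large $G$, at time $4G^2$ the level with position $x'\in[G,G+1)$ contains at least $c_3e^{\theta x'}G^{-2}$ leaves with probability at least $1/2$.

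Put $G_T=\max(2g(8T),T^{1/3})$. The assumption on $g$ gives $\sum_TT/G_T^3=\infty$. The terms with $G_T>T^{2/5}$ have a finite sum. Keeping either the even or the odd powers of $2$, we find a set $\mathcal D$ of values of $T$, with successive ratios at least $4$, such that $G_T\le T^{2/5}$ on $\mathcal D$ and $\sum_{T\in\mathcal D}T/G_T^3=\infty$.

Fix an integer $H\ge1$. For $T\in\mathcal D$ write $G=G_T$ and define $b$ by
\[e^{\theta b}=\frac{T^{3/2}}{HG^3}.\]
For large $T$ we have $1\le b\le\frac1{2\theta}\log T$. Let $E_T\in\F_{4T}$ be the event that, for some $t\in[T,3T]$ and some $k$,
\[G\le x\le2G\qquad\text{and}\qquad e^{-\theta x}\rho_t(k)\ge c_3HG\,T^{-3/2}.\]

Consider the leaves with position in $[\sqrt T/2,\sqrt T]$ at time $T$, and let $\Sigma_T$ be the sum of their weights $e^{-\theta X_u(T)}$. By Lemma \ref{hit} and the branching property, one of them has a descendant reaching a position $\le b$ by time $2T$ with conditional probability at least $1-\exp(-c_1e^{\theta b}\Sigma_T)$. At the first time $r$ when this occurs, choose such a descendant $u$. Its position lies in $[b-1,b]$.

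By the strong Markov property, the subtree of $u$ is a fresh Yule tree. With probability at least $1/2$, at time $t=r+4G^2\le3T$ it has at least $c_3e^{\theta x'}G^{-2}$ leaves at position $x=X_u(r)+x'\in[G,2G]$. In that case $e^{-\theta x}\rho_t(k)\ge c_3e^{-\theta b}G^{-2}$, and $E_T$ occurs. Thus
\[\PP(E_T\mid\F_T)\ge\tfrac12\big(1-\exp(-c_1e^{\theta b}\Sigma_T)\big).\]
By \eqref{lower}, a.s.\ $\Sigma_T\ge c_4DT^{-1/2}$ for large $T$, and then $e^{\theta b}\Sigma_T\ge c_4DT/(HG_T^3)$. So $\sum_{T\in\mathcal D}\PP(E_T\mid\F_T)=\infty$ a.s. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $E_T$ occur a.s.

On $E_T$, for large $T$, we have $\max(2g(2t),t^{1/4})\le x\le\sqrt t$ and $e^{-\theta x}\rho_t(k)\ge\frac12c_3Hx\,t^{-3/2}$. As $H$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
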